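\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\pf{\noindent{\textit{Proof :} }}
\def\qed{\hfill{Q.E.D.}\smallskip}
\newcommand{\ver}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\GA}{\Gamma^{APS}_-}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}
\let\phi=\varphi

\begin{document}

\title[Conformal Bounds under the APS Condition]{Conformal Bounds for the Dirac Operator\\ under the APS Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conformal eigenvalue estimate of Hijazi, Montiel and Zhang was proved for local boundary conditions. We show that it also holds under the APS condition, in a stronger and sharp form, on every surface and on every manifold whose boundary has nonnegative scalar curvature. Some hypothesis is needed in dimension at least three: there, every conformal class contains metrics of unit volume whose first APS eigenvalue is arbitrarily small.
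\end{abstract}

\maketitle

\section{Introduction}

On a closed spin manifold, the eigenvalues of the Dirac operator are bounded from below in terms of the scalar curvature \cite{Fr}, of the conformal Laplacian \cite{Hi1} and, on surfaces, of the area \cite{Ba1}. In \cite{HMZ}, Hijazi, Montiel and Zhang carried the first two estimates over to compact spin manifolds $M^n$ with boundary $\Sigma$. Let $R$ be the scalar curvature of $M$ and $H$ the mean curvature of $\Sigma$. For $c>0$ put
\[
E_c(h)=\int_M\big(c\,|dh|^2+Rh^2\big)+2\int_\Sigma Hh^2,\qquad
\mu_1(c)=\inf_{h\ne0}\frac{E_c(h)}{\int_Mh^2}.
\]
With the best choice of their auxiliary functions, their results read
\begin{equation}\label{hmz}
\lambda^2\ge\frac{n}{4(n-1)}\,\mu_1(c).
\end{equation}
Under the Atiyah-Patodi-Singer (APS) condition they obtain $c=\frac{4n}{n-1}$ \cite[Theorem 4]{HMZ}. The larger, conformal value $c_n=\frac{4(n-1)}{n-2}$ is reached only under local boundary conditions \cite[Theorem 7]{HMZ}.

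The conformal estimate was further developed, for local conditions, by Raulot \cite{Ra1} and recently by M.~Zhang \cite{Zh}. Other estimates under conditions of APS type can be found in \cite{HMR,Ch,JL}. The APS condition is not conformally invariant (see \cite{Ra1}), and to our knowledge it has remained undecided whether the conformal estimate holds for it. In this paper we answer this question.

In Section \ref{clb} we prove the positive results. For $n\ge3$, assume that the operator $P=\Delta_\Sigma+c_n^{-1}R_\Sigma$ of the boundary is nonnegative, for instance that $R_\Sigma\ge0$. Then (\ref{hmz}) holds under the APS condition with $c=c_n$, even after the term $c_n\int_\Sigma h\sqrt P\,h$ is added to $E_{c_n}$ (Theorem \ref{main}). For $n=2$ no hypothesis is needed. On a surface with $b$ boundary circles we get
\[
\lambda^2\Area(M)\ge2\pi\big(\chi(M)+b\big)
\]
(Theorem \ref{surf}), whereas the estimates of \cite{HMZ} give at most $2\pi\chi(M)$. Both inequalities are sharp. The proof extends the eigenspinor to the half-cylinder over $\Sigma$, as in \cite{APS}, and then uses the refined Kato inequality in the way in which Calderbank, Gauduchon and Herzlich \cite{CGH} treat closed manifolds.

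Sections \ref{model} and \ref{small} show that the hypothesis on $\Sigma$ cannot be dropped. For every $(M,g)$ of dimension $n\ge3$, the first APS eigenvalue satisfies
\[
\inf_{\bar g\in[g]}\lambda_1(\bar g)\Vol(M,\bar g)^{1/n}=0
\]
(Theorem \ref{zero}). Hence the conformal estimate fails in general, with any positive constant, already on the ball. In contrast, the analogous infimum is positive on closed manifolds \cite{Lo} and under the chiral condition \cite{Ra2}, whenever the Dirac operator is invertible. The reason for the failure is that a rapidly oscillating conformal factor acts on the APS condition as a rotation.

\section{The APS boundary condition}

Let $(M^n,g)$, $n\ge2$, be a compact connected Riemannian spin manifold with boundary $\Sigma\neq\emptyset$ and Dirac operator $D$. We keep the conventions of \cite{HMZ}. Thus Laplacians are nonnegative, $e_0$ is the outward unit normal, and $H=n-1$ for the unit ball. For an orthonormal frame $e_1,\dots,e_{n-1}$ of $\Sigma$ put $\gamma_j=e_0\cdot e_j\cdot$. The boundary Dirac operator $A=\sum\gamma_j\nabla^\Sigma_j$, written $e^0\cdot D^{\p M}$ in \cite{HMZ}, is self-adjoint and anticommutes with $e_0$. It satisfies
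\begin{gather}
A^2=(\nabla^\Sigma)^*\nabla^\Sigma+\tfrac14R_\Sigma,\label{lich}\\
\nabla_{e_0}\phi+e_0\cdot D\phi=A\phi-\tfrac12H\phi\qquad\text{on }\Sigma.\label{gauss}
\end{gather}

The APS condition is $\phi|_\Sigma\in\GA$, where $\GA$ consists of the smooth sections in the negative spectral subspace of $A$. Under this condition $D$ is symmetric, so its eigenvalues are real, and its eigenspinors are smooth. Put
\[
\lambda_1(g)=\inf\big\{\|D\phi\|_2/\|\phi\|_2:\ \phi\ne0\text{ smooth},\ \phi|_\Sigma\in\GA\big\}.
\]
If $\ker A=0$, the APS problem is self-adjoint with discrete spectrum \cite{BB}, and $\lambda_1(g)$ is the smallest modulus of an eigenvalue. In general, the spectrum of each self-adjoint extension meets $[-\lambda_1(g),\lambda_1(g)]$.

We use two consequences of unique continuation. An eigenspinor does not vanish identically on a component of $\Sigma$, since otherwise it could be extended by zero across that component. Its zero set in $M$ has measure zero \cite{Ba2}.

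Now let $\bar g=\rho^2g$, and write $\rho|_\Sigma=m^2$. Under the usual identification of the spinor bundles (see \cite{Hi1,Ra1}), the spinor $\bar\phi=\rho^{-(n-1)/2}\phi$ satisfies
\[
\overline D\bar\phi=\rho^{-\frac{n+1}2}D\phi,\qquad
\overline A\bar\phi=\rho^{-\frac{n-1}2}A_m\phi,\qquad\text{where } A_m=m^{-1}A\,m^{-1}.
\]
Hence $\bar\phi$ satisfies the APS condition of $\bar g$ if and only if $\phi|_\Sigma$ lies in the negative spectral subspace of $A_m$. Also, the condition $\ker A=0$ is conformally invariant. Set
\[
\Lambda(M,[g])=\inf_{\bar g\in[g]}\lambda_1(\bar g)\Vol(M,\bar g)^{1/n},\qquad p=\frac{2n}{n+1},\qquad q=\frac{2n}{n-1}.
\]
The norms in the next statement are those used by Lott \cite{Lo} on closed manifolds.

\begin{prop}\label{test}
Let $m$ be a smooth positive function on $\Sigma$. Let $\phi\ne0$ be a smooth spinor field on $M$ such that $\phi|_\Sigma$ lies in the negative spectral subspace of $A_m$. Then $\Lambda(M,[g])\le2\|D\phi\|_p/\|\phi\|_q$.
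\end{prop}

\pf For smooth $\rho>0$ with $\rho|_\Sigma=m^2$, the formulas above give
\[
\Lambda^2\le\|\rho\|_n^2\;\frac{\int_M\rho^{-1}|D\phi|^2}{\int_M\rho\,|\phi|^2}.
\]
By dominated convergence, this holds for every continuous $\rho>0$, whatever its boundary values. Take
\[
\rho=\big(|D\phi|/\|D\phi\|_p\big)^{\frac2{n+1}}+\big(|\phi|/\|\phi\|_q\big)^{\frac2{n-1}}+\ver,
\]
omitting the first term if $D\phi=0$. The numerator is at most $\|D\phi\|_p^2$, the denominator is at least $\|\phi\|_q^2$, and $\|\rho\|_n\le2+O(\ver)$. Let $\ver\to0$.\qed

\section{Conformal lower bounds}\label{clb}

Let $D\phi=\lambda\phi$ with $\lambda$ real. Where $\phi\ne0$, the energy-momentum tensor \cite{Hi3} is the symmetric tensor defined by
\[
Q_\phi(X,X)=\Re(X\cdot\nabla_X\phi,\phi)/|\phi|^2.
\]
Its trace is $\lambda$, so $|Q_\phi|^2\ge\lambda^2/n$, with equality only if $Q_\phi=\frac\lambda ng$. We set $Q_\phi=0$ where $\phi=0$. Put
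\[
\alpha=\frac{n-2}{n-1},\qquad f=(|\phi|^2+\ver^2)^{1/2}\quad(\ver>0).
\]

\begin{lemma}\label{kato}
On any spin manifold of dimension $n$, a solution of $D\phi=\lambda\phi$ satisfies
\[
\dv(f^{2\alpha-1}\nabla f)\ge f^{2\alpha-2}\Big[\alpha|df|^2+\Big(\frac R4+|Q_\phi|^2-\lambda^2\Big)|\phi|^2\Big].
\]
\end{lemma}

\pf The Schr\"odinger-Lichnerowicz formula gives
\[
\dv(f\nabla f)=|\nabla\phi|^2+\big(\tfrac14R-\lambda^2\big)|\phi|^2.
\]
It therefore suffices to show that $|\nabla\phi|^2\ge|Q_\phi|^2|\phi|^2+(2-\alpha)|df|^2$. This is trivial at a zero of $\phi$. At any other point, choose an orthonormal basis $v_1,\dots,v_n$ with $\nabla|\phi|$ parallel to $v_1$, and put $\Theta_i=\nabla_{v_i}\phi+Q_\phi(v_i)\cdot\phi$. Then
\[
\sum|\Theta_i|^2=|\nabla\phi|^2-|Q_\phi|^2|\phi|^2,\qquad\sum v_i\cdot\Theta_i=0,
\]
and $\Re(\Theta_1,\phi)=|\phi|\,v_1(|\phi|)$. By the second identity, $|\Theta_1|^2\le(n-1)\sum_{i>1}|\Theta_i|^2$. Hence
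\[
\sum|\Theta_i|^2\ge\tfrac n{n-1}|\Theta_1|^2\ge(2-\alpha)\big|d|\phi|\big|^2\ge(2-\alpha)|df|^2.
\]
\qed

The limiting cases are governed by the following observation.

\begin{lemma}\label{limit}
Let $\phi$ be an eigenspinor under the APS condition. If $|Q_\phi|^2=\lambda^2/n$ wherever $\phi\ne0$, then $\lambda=0$.
\end{lemma}

\pf We have $Q_\phi(e_0,e_0)=\lambda/n$ where $\phi\neq0$, so (\ref{gauss}) gives
\[
\Re(A\phi,e_0\cdot\phi)=\tfrac{n-1}n\,\lambda|\phi|^2\qquad\text{on }\Sigma.
\]
The left side has integral zero, because $A\phi$ lies in the negative and $e_0\cdot\phi$ in the positive spectral subspace of $A$. Since $\phi|_\Sigma\ne0$, we get $\lambda=0$.\qed

From now on let $\phi$ be an eigenspinor under the APS condition. On the Riemannian product $\Sigma\times[0,\infty)$, define $\Phi(\cdot,t)=e^{tA}(\phi|_\Sigma)$. This spinor is smooth and decays exponentially with all its derivatives. It satisfies $\p_t\Phi=A\Phi$, which means that it is harmonic.

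We integrate Lemma \ref{kato} over $M$ for $\phi$, and over $\Sigma\times[0,T]$ for $\Phi$. We write $f$ for the regularized length in both cases. By (\ref{gauss}), the outward flux through $\Sigma$ from $M$ is
\[
\int_\Sigma f^{2\alpha-2}\Big(\Re(A\phi,\phi)-\frac H2|\phi|^2\Big).
\]
The outward flux through $\Sigma\times\{0\}$ from the cylinder is $-\int_\Sigma f^{2\alpha-2}\Re(A\phi,\phi)$. In the sum, the terms containing $A$ cancel, and we are left with
\begin{multline}\label{basic}
\int_Mf^{2\alpha-2}\Big[\alpha|df|^2+\Big(\frac R4+|Q_\phi|^2-\lambda^2\Big)|\phi|^2\Big]
+\frac12\int_\Sigma Hf^{2\alpha-2}|\phi|^2\\
+\int_{\Sigma\times[0,T]}f^{2\alpha-2}\Big[\alpha|df|^2+\frac{R_\Sigma}4|\Phi|^2\Big]
\le\int_{\Sigma\times\{T\}}f^{2\alpha-2}\,\Re(\p_t\Phi,\Phi).
\end{multline}

Suppose first that $n\ge3$. Then $4\alpha f^{2\alpha-2}|df|^2=c_n|d(f^\alpha)|^2$. Moreover $2\alpha\ge1$, and the right side of (\ref{basic}) is at most $\int_{\Sigma\times\{T\}}|\Phi|^{2\alpha-1}|\p_t\Phi|$, which tends to zero as $T\to\infty$. Let $h=|\phi|^\alpha$ on $M$ and $h=|\Phi|^\alpha$ on the cylinder.

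As $\ver\to0$, the functions $f^\alpha$ converge uniformly to $h$. By (\ref{basic}) they are bounded in $H^1(M)$ and in $H^1(\Sigma\times[0,T])$. We use weak lower semicontinuity for the gradient terms, Fatou's lemma for the term in $Q_\phi$, and dominated convergence for the others. Letting $T\to\infty$ afterwards, we find
\[
E_{c_n}(h)+\int_{\Sigma\times[0,\infty)}\big(c_n|dh|^2+R_\Sigma h^2\big)\le4\int_M\big(\lambda^2-|Q_\phi|^2\big)h^2 .
\]
Assume that $P=\Delta_\Sigma+c_n^{-1}R_\Sigma$ is nonnegative. (This operator also occurs in the Yamabe problem on cylindrical manifolds \cite{AB}.) Expand $h(\cdot,t)$ in eigenfunctions of $P$. The coefficient $y(t)$ of an eigenfunction with eigenvalue $\nu\ge0$ satisfies
\[
\int_0^\infty(y'^2+\nu y^2)\ge-\sqrt\nu\int_0^\infty(y^2)'=\sqrt\nu\,y(0)^2 .
\]
Summing over the eigenfunctions gives
\begin{equation}\label{key}
E_{c_n}(h)+c_n\int_\Sigma|P^{1/4}h|^2\le4\int_M\big(\lambda^2-|Q_\phi|^2\big)h^2 .
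\end{equation}
Define
\[
\mu^{APS}=\inf_{0\ne h\in H^1(M)}\frac{E_{c_n}(h)+c_n\int_\Sigma|P^{1/4}h|^2}{\int_Mh^2}.
\]
This is the first eigenvalue of the conformal Laplacian $c_n\Delta+R$ under the boundary condition $dh(e_0)+\frac{n-2}{2(n-1)}Hh+\sqrt P\,h=0$. Combining (\ref{key}) with $|Q_\phi|^2\ge\lambda^2/n$ and Lemma \ref{limit}, we arrive at the first main result.

\begin{thm}\label{main}
Let $M^n$, $n\ge3$, be a compact connected Riemannian spin manifold whose boundary satisfies $P\ge0$, for example $R_\Sigma\ge0$. Then every eigenvalue $\lambda$ of $D$ under the APS condition satisfies
\begin{equation}\label{est}
\lambda^2\ge\frac n{4(n-1)}\,\mu^{APS}\ge\frac n{4(n-1)}\,\mu_1(c_n),
\end{equation}
and the first inequality is strict unless $\lambda=0$. If $\phi$ is an associated eigenspinor, then also
\[
\lambda^2\ge\frac14\,\mu^{APS}+\inf_{\{\phi\ne0\}}|Q_\phi|^2 .
\]
\end{thm}

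\begin{rmk}\label{compare}\rm
For a vector field $X$ with $H\ge2\,g(X,e_0)$ on $\Sigma$, put
\[
W_X=R+4\dv X-4\alpha|X|^2 .
\]
Integration by parts and completion of the square give $\int_MW_Xh^2\le E_{c_n}(h)$. The functions $R_{a,u}$ and $\widehat R_{a,u}$ of \cite{HMZ} are at most $W_X$, for $X=a\nabla u$ and $X=(a-\frac{n-1}2)\nabla u$ respectively. The boundary hypotheses imposed there are exactly $H\ge2\,g(X,e_0)$. So, when $P\ge0$, inequality (\ref{key}) implies under the APS condition all four estimates of \cite[Theorems 4, 5, 7, 8]{HMZ}.

Let $Y=\inf E_{c_n}(h)/\|h\|^2_{2n/(n-2)}$ be the Yamabe constant of Escobar \cite{Es}, a conformal invariant. If $Y>0$, H\"older's inequality gives
\begin{equation}\label{holder}
\mu_1(c_n)\Vol(M)^{2/n}\ge Y.
\end{equation}
Hence (\ref{est}) also yields $\lambda^2\Vol(M)^{2/n}\ge\frac n{4(n-1)}Y$.
\end{rmk}

Suppose next that $n=2$, so that $\alpha=0$ and $R_\Sigma=0$. Let $\ell_1,\dots,\ell_b$ be the lengths of the boundary circles. On the $j$-th circle the spectrum of $A$ is contained in $\frac\pi{\ell_j}\mathbb Z$. Its eigenspinors have constant length, because $\gamma_1$ is skew-adjoint.

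Let $-\kappa_j\le-\pi/\ell_j$ be the largest eigenvalue occurring in the expansion of $\phi$ on this circle. Then $\Phi$ has no zeros for large $t$, and $\p_t\log|\Phi|\to-\kappa_j$ uniformly. The components of $\phi$ along the eigenlines of $\gamma_1$ have one-sided Fourier series. By the theorem of F.~and M.~Riesz, $\phi\ne0$ almost everywhere on $\Sigma$. Thus $f^{-2}|\phi|^2\to1$ almost everywhere, both on $M$ and on $\Sigma$, as $\ver\to0$.

In (\ref{basic}) let $\ver\to0$ and then $T\to\infty$. With the Gauss-Bonnet formula $\frac14\int_MR+\frac12\int_\Sigma H=\pi\chi(M)$, this gives
\[
\pi\chi(M)+\sum_j\kappa_j\ell_j\le\int_M\big(\lambda^2-|Q_\phi|^2\big)\le\frac{\lambda^2}2\Area(M).
\]
Together with Lemma \ref{limit}, this proves the following.

\begin{thm}\label{surf}
On a compact connected spin surface with $b\ge1$ boundary circles, every eigenvalue $\lambda$ of $D$ under the APS condition satisfies
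\begin{equation}\label{est2}
\lambda^2\Area(M)\ge2\pi\big(\chi(M)+b\big),
\end{equation}
with strict inequality unless $\lambda=0$. In particular, $\lambda^2\Area(M)>4\pi$ in genus zero.
\end{thm}

For $n=2$ one has $\Area(M)\inf W_X\le4\pi\chi(M)$. Hence (\ref{est2}) improves the bounds of \cite[Theorems 4 and 7]{HMZ} by at least $2\pi b/\Area(M)$. If $R>0$ and $H\ge0$, then $M$ is a disc, and (\ref{est2}) gives $\lambda^2>\inf R$, which is twice Friedrich's bound. The constant $4\pi$ was previously obtained by B\"ar \cite{Ba3} for compactly supported spinors on open surfaces of genus zero whose spin structure is bounding at infinity.

\begin{rmk}\rm
The inequalities (\ref{est}) and (\ref{est2}) are sharp.

(a) Let $M$ be the unit sphere $S^n$ with a ball of radius $r$ removed. For $n\ge3$ we have $c_n\sqrt P\ge2(n-1)/\sin r\ge-2H$, so $\mu^{APS}\ge n(n-1)$, and (\ref{est}) gives $\lambda_1>n/2$. Since points have zero capacity, cutting off a Killing spinor shows that $\limsup_{r\to0}\lambda_1\le n/2$ for all $n\ge2$. Thus neither the factor $\frac n{4(n-1)}$ nor the constant $4\pi$ can be increased.

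(b) Let $M$ be a flat torus with the trivial spin structure and with a small round ball removed. By (\ref{gauss}), a parallel spinor satisfies $A\phi=\frac H2\phi$ with $H$ a negative constant, so $\lambda=0$ is an eigenvalue. For $n\ge3$ the operator $2H+c_n\sqrt P$ is nonnegative and vanishes on constants. Hence $\mu^{APS}=0$, and the coefficient of $\sqrt P$ cannot be increased. For $n=2$ we have $\chi(M)+b=0$.
\end{rmk}

\section{Two model problems}\label{model}

In the rest of the paper $n\ge3$. In this section we work on $\mathbb R^{n-1}\times\mathbb R$, with coordinates $(x,t)$ and $e_0=\p_t$. Here $A=\sum\gamma_j\p_j$ and $-e_0\cdot D=\p_t-A$. The half-space $t\le0$ models $M$, and $t\ge0$ models the cylinder. A spinor $\Phi=m\Psi$ solves $\p_t\Phi=A_m\Phi$ exactly when $m^2\p_t\Psi=A\Psi$.

The skew-adjoint endomorphisms $\qi=\gamma_1$, $\qj=\gamma_2$ and $\qk=\gamma_1\gamma_2$ satisfy the quaternion relations. With the identity they span a real algebra $\mathbb H$. The first lemma shows that a suitable periodic factor turns constant spinors by a nonzero angle. On the torus $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$ let
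\[
w(y)=2\cos3y_1+2\cos4y_2+2\cos(3y_1+4y_2),\qquad\sigma=(1+\delta w)^{1/2}.
\]
We let $A=\qi\,\p_1+\qj\,\p_2$ act on $\mathbb H$-valued functions on $\mathbb T^2$.

\begin{lemma}\label{cell}
For every sufficiently small $\theta\in\mathbb R$ there are a small $\delta\in\mathbb R$ and smooth $\mathbb H$-valued functions $\chi$ on $\mathbb T^2\times[0,\infty)$ and $\zeta$ on $\mathbb T^2\times(-\infty,0]$ such that
\[
\sigma^2\p_\tau\chi=A\chi,\qquad\p_\tau\zeta=A\zeta,\qquad
\sigma\big(1+\chi(\cdot,0)\big)=e^{\theta\qk}+\zeta(\cdot,0).
\]
The functions $\chi$, $\zeta$ and all their derivatives are $O(e^{-|\tau|/2})$.
\end{lemma}

\pf Let $\Pi_+$, $\Pi_-$ and $\Pi_0$ be the positive, negative and null spectral projections of $A$. The last is the mean value $\langle\,\cdot\,\rangle$. On the Fourier mode $\xi\in\mathbb Z^2\setminus\{0\}$,
\[
\Pi_\pm(\xi)=\tfrac12\big(1\pm S(\xi)\big),\qquad S(\xi)=i(\xi_1\qi+\xi_2\qj)/|\xi|,\qquad A=|\xi|\,S(\xi).
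\]
With $G=-\delta w\,\p_\tau\chi$, consider the equation
\begin{multline}\label{fix}
\chi(\tau)=-e^{\tau A}\Pi_-\big((\sigma-1)(1+\chi(0))\big)+\int_0^\tau e^{(\tau-s)A}\Pi_-G(s)\,ds\\
-\int_\tau^\infty e^{(\tau-s)A}(\Pi_++\Pi_0)G(s)\,ds .
\end{multline}
We solve it in the Banach space of $\mathbb H$-valued functions with norm
\[
\sum_\xi e^{|\xi|}\sup_{\tau\ge0}e^{\tau/2}\Big((1+|\xi|)|\hat\chi(\xi,\tau)|+|\p_\tau\hat\chi(\xi,\tau)|\Big).
\]
The expression $\sum(1+|\xi|)e^{|\xi|}|\hat v(\xi)|$ is an algebra norm, in which $\sigma-1$ is analytic in $\delta$ and of size $O(\delta)$. Estimate (\ref{fix}) mode by mode, using $|\xi|\ge1$ for $\xi\ne0$. This shows that its right side is an affine map of $\chi$, analytic in $\delta$, whose linear part has norm $O(\delta)$. For small $\delta$ there is therefore a unique solution, and it is analytic in $\delta$. It satisfies
\[
\sigma^2\p_\tau\chi=A\chi,\qquad\Pi_-\big(\sigma(1+\chi(0))\big)=0.
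\]
The norm controls all derivatives in $y$, and the equation then controls those in $\tau$. Put
\[
V=\big\langle\sigma(1+\chi(0))\big\rangle,\qquad\zeta=e^{\tau A}\Pi_+\big(\sigma(1+\chi(0))\big).
\]
All the assertions now hold with $V$ in place of $e^{\theta\qk}$. It remains to determine $V$.

Since $\qk$ anticommutes with $A$, the means
\[
\big\langle\sigma^2(1+\chi)^*\qk\,(1+\chi)\big\rangle\qquad\text{and}\qquad\big\langle(V+\zeta)^*\qk\,(V+\zeta)\big\rangle
\]
do not depend on $\tau$. They agree at $\tau=0$. Letting $|\tau|\to\infty$ gives $V^*\qk V=\qk$. Hence $V=e^{\theta(\delta)\qk}$, where $\theta(\delta)$ is analytic and $\theta(0)=0$.

The mean $\langle\sigma^2\chi\rangle$ is also independent of $\tau$, and so it vanishes. Consequently
\[
V=\langle\sigma\rangle+\big\langle(\sigma-\sigma^2)\chi(0)\big\rangle,\qquad
\sigma-\sigma^2=-\tfrac\delta2w-\tfrac{\delta^2}8w^2+O(\delta^3).
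\]
Write $\chi=\delta\chi_1+\delta^2\chi_2+O(\delta^3)$. By (\ref{fix}), $\chi_1=-\frac12e^{\tau A}\Pi_-w$ and
\[
\chi_2(0)=\tfrac18\Pi_-(w^2)+\tfrac14\Pi_-(w\,\Pi_-w)+\int_0^\infty e^{-sA}(\Pi_++\Pi_0)(w\,\p_s\chi_1)\,ds .
\]
A term contributes to the $\qk$-component of $V$ only if it contains at least two of the projections $\Pi_\pm$. The Fourier coefficients of $w$ equal $1$ on $\Xi=\{\pm(3,0),\pm(0,4),\pm(3,4)\}$ and vanish elsewhere. So, up to $O(\delta^4)$, $\sin\theta(\delta)$ is the $\qk$-component of
\[
-\frac{\delta^3}2\sum_{\xi,\,\eta,\,\eta-\xi\,\in\,\Xi}\Big[\frac14\Pi_-(\eta)\Pi_-(\xi)+\frac{|\xi|}{2(|\xi|+|\eta|)}\Pi_+(\eta)\Pi_-(\xi)\Big].
\]
The $\qk$-component of $S(\eta)S(\xi)$ is $(\xi_1\eta_2-\xi_2\eta_1)/(|\xi||\eta|)$. Thus
\[
\sin\theta(\delta)=-\frac{\delta^3}{32}\sum_{\xi,\,\eta,\,\eta-\xi\,\in\,\Xi}
\frac{|\eta|-|\xi|}{|\eta|+|\xi|}\;\frac{\xi_1\eta_2-\xi_2\eta_1}{|\xi||\eta|}+O(\delta^4).
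\]
The summand is unchanged if $\xi$ and $\eta$ are exchanged, or if both change sign. The twelve pairs $(\xi,\eta)$ form three orbits of four, represented by
\[
\big((3,0),(3,4)\big),\qquad\big((0,4),(3,4)\big),\qquad\big((3,0),(0,-4)\big).
\]
The corresponding summands are $\frac15$, $-\frac1{15}$ and $-\frac17$, which add up to $-\frac1{105}$. Therefore
\[
\sin\theta(\delta)=\frac{\delta^3}{840}+O(\delta^4),
\]
and $\theta(\delta)$ takes every value near $0$.\qed

The second lemma shows that an arbitrarily small rotation suffices to produce a harmonic spinor which decays on both sides. Its data depend only on $x_1$ and $t$. A function is called antiperiodic if it changes sign under $x_1\mapsto x_1+2\pi$.

\begin{lemma}\label{weld}
For every $\theta_0>0$ there are a number $\theta$ with $|\theta|<\theta_0$, a smooth positive $2\pi$-periodic function $m_0(x_1)$, and smooth antiperiodic spinors $\phi_*\ne0$ on $t\le0$ and $\Psi_*$ on $t\ge0$, such that
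\[
\p_t\phi_*=A\phi_*,\qquad m_0^2\p_t\Psi_*=A\Psi_*,\qquad\phi_*(\cdot,0)=e^{\theta\qk}m_0\Psi_*(\cdot,0).
\]
The spinors $\phi_*$, $\Psi_*$ and all their derivatives are $O(e^{-|t|/2})$.
\end{lemma}

\pf Write $x=x_1$. In the space of antiperiodic scalar functions, with the norm of $L^2(0,2\pi)$, let $\mathcal H_\pm$ be the closed span of the $e^{i\xi x}$ with $\pm\xi\in\{\frac12,\frac32,\dots\}$. Let $\Pi$ be the orthogonal projection onto $\mathcal H_+$.

Take a smooth Jordan curve of large length $\ell$ inside the unit disc. Let $F$ and $G$ be conformal maps from $\{|z|<1\}$ and $\{|z|>1\}$ onto its interior and exterior, with $G(\infty)=\infty$. By the Kellogg-Warschawski theorem \cite[Chapter 3]{Po}, they extend smoothly to the circle with nonvanishing derivative. By the Schwarz lemma, $|G'(\infty)|\le1$.

The relation $F(e^{ix})=G(e^{i\omega(x)})$ defines an increasing diffeomorphism $\omega$ of $\mathbb R$ with $\omega(x+2\pi)=\omega(x)+2\pi$. Put $m_0=\sqrt{\omega'}$. The operator $Uv=m_0\,(v\circ\omega)$ is unitary, and we set $\Pi'=U\Pi U^{-1}$. The difference $\Pi'-\Pi$ has the smooth kernel
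\[
\frac i{4\pi}\left(\frac{m_0(x)m_0(y)}{\sin\frac{\omega(x)-\omega(y)}2}-\frac1{\sin\frac{x-y}2}\right).
\]

Consider $a_0=e^{ix/2}\sqrt{F'(e^{ix})}\in\mathcal H_+$ and $v_0=e^{ix/2}\sqrt{G'(e^{ix})}$. Differentiating the relation which defines $\omega$ gives $a_0=\pm Uv_0$. Also $\Pi v_0=\sqrt{G'(\infty)}\,e^{ix/2}$. Hence
\[
\|a_0\|^2=\ell,\qquad\|\Pi'a_0\|^2\le2\pi .
\]
On $\mathcal H_+$, the nonnegative operator $\Pi\Pi'$ is the identity plus a smoothing operator. It therefore has a smooth eigenfunction $a\neq0$ with eigenvalue $s^2$, where $0\le s\le\sqrt{2\pi/\ell}$. Let $c=\sqrt{1-s^2}$. Put $b=(sc)^{-1}(1-\Pi)\Pi'a\in\mathcal H_-$ if $s>0$. If $s=0$, then $\Pi'a=0$, and we put $b=0$. In both cases $\Pi'a=s(sa+cb)$, and it follows that
\begin{equation}\label{ab}
sa+cb\in U\mathcal H_+,\qquad ca-sb=c^{-1}(1-\Pi')a\in U\mathcal H_- .
\end{equation}

Choose a unit spinor $z_+$ with $\qi z_+=-iz_+$, and let $z_-=\qk z_+$. Then $\qi z_-=iz_-$. The operator $A=\qi\,\p_x$ is positive on $\mathcal H_+z_+\oplus\mathcal H_-z_-$ and negative on $\mathcal H_-z_+\oplus\mathcal H_+z_-$. Put $\phi_*=e^{tA}(az_++bz_-)$ for $t\le0$, and $\theta=-\arcsin s$. By (\ref{ab}),
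\[
e^{-\theta\qk}\phi_*(\cdot,0)=(ca-sb)z_++(sa+cb)z_-=U\psi_*,
\]
where $\psi_*$ is smooth and lies in the negative spectral subspace of $A$. Then $\Psi_*(x,t)=(e^{tA}\psi_*)(\omega(x))$ has the required properties. Finally, $|\theta|<\theta_0$ if $\ell$ is large.\qed

\section{Small eigenvalues in a conformal class}\label{small}

We now superpose the two models on different scales and place the result near a boundary point. The two-scale expansion with boundary layers is of the kind familiar from periodic homogenization \cite{BLP}.

\begin{thm}\label{zero}
Let $(M^n,g)$ be a compact connected Riemannian spin manifold with nonempty boundary, and let $n\ge3$. Then
\[
\inf_{\bar g\in[g]}\lambda_1(\bar g)\Vol(M,\bar g)^{1/n}=0 .
\]
\end{thm}

\pf Fix $\theta,m_0,\phi_*,\Psi_*$ as in Lemma \ref{weld}, with $\theta$ so small that Lemma \ref{cell} applies. That lemma provides $\sigma,\chi,\zeta$. Let $N$ be large and $\ver=N^{-2}$. The positive constants $C$ and $c$ below do not depend on $N$.

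Choose cut-off functions with values in $[0,1]$ as follows. The function $\beta(x)$ is supported in $|x|<1$ and equals $1$ for $|x|\le\frac12$. The function $\beta_0(t)$ vanishes for $t\le-1$ and equals $1$ for $t\ge-\frac12$. Write $y=(x_1,x_2)/\ver$ and put
\[
m(x)=m_0(x_1)\,\sigma(y).
\]

\smallskip
\emph{Step 1: an approximate solution on $t\ge0$.}
For $1\le j\le n-1$ there is an antiperiodic solution $\Psi_j(x_1,t)$ of
\[
(m_0^2\p_t-A)\Psi_j=\gamma_j\Psi_*
\]
which is $O(e^{-t/3})$ with all its derivatives. Indeed, in the variable $\omega(x_1)$ the equation has constant coefficients. Its right side is $O(e^{-t/2})$ with all derivatives, and all frequencies have modulus at least $\frac12$. So it is solved by the two integrals in (\ref{fix}). Put
\[
\Psi_0=\beta(x/N)\Psi_*+N^{-1}\sum_j(\p_j\beta)(x/N)\Psi_j .
\]
In $(m_0^2\p_t-A)\Psi_0$ the terms of order $N^{-1}$ cancel. Thus this expression and its $t$-derivative are $O(\ver e^{-t/3})$.

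Since $\sigma^2-1$ has mean zero, there is a smooth function $B:\mathbb T^2\to\mathbb H$ with $AB=\sigma^2-1$. Define
\[
\Psi=\Psi_0+\ver B(y)\,m_0^2\p_t\Psi_0+\chi\Big(y,\frac t{\ver m_0^2}\Big)\Psi_0(x,0),\qquad F=(m^2\p_t-A)\Psi .
\]
Both are supported in $|x|<N$. The three terms of $\Psi$ contribute to $F$ as follows.
\begin{itemize}
\item The first gives $(\sigma^2-1)m_0^2\p_t\Psi_0+O(\ver e^{-t/3})$.
\item The second gives $-(\sigma^2-1)m_0^2\p_t\Psi_0+O(\ver e^{-t/3})$.
\item In the third, the part of order $\ver^{-1}$ vanishes by Lemma \ref{cell}. The rest comes from differentiating $m_0$ and $\Psi_0(x,0)$, and it is $O((1+\tau)e^{-\tau/2})$, where $\tau=t/(\ver m_0^2)$.
\end{itemize}
The $t$-derivatives are estimated in the same way, and we get
\begin{equation}\label{F}
|F|\le C\big(\ver e^{-t/3}+e^{-ct/\ver}\big),\qquad
|\p_tF|\le C\big(\ver e^{-t/3}+\ver^{-1}e^{-ct/\ver}\big).
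\end{equation}

\smallskip
\emph{Step 2: an approximate solution on $t\le0$.}
Let $\psi=m\Psi(\cdot,0)$. The matching conditions of Lemmas \ref{cell} and \ref{weld} give
\[
\psi=\beta(x/N)\phi_*(x_1,0)+\zeta(y,0)\,m_0\Psi_0(x,0)+N^{-1}\psi_1+\ver\psi_2,
\]
where
\[
\psi_1=e^{\theta\qk}m_0\sum_j(\p_j\beta)(x/N)\Psi_j(x_1,0),\qquad\psi_2=mB(y)\,m_0^2\p_t\Psi_0(x,0).
\]
Note that $|\psi_1|+|\nabla\psi_1|+|\psi_2|+\ver|\nabla\psi_2|\le C$. Extend $\psi$ to $t\le0$ by
\[
\phi_1=\beta_0(t/N)\Big[\beta(x/N)\phi_*+\zeta(y,t/\ver)\,m_0\Psi_0(x,0)+N^{-1}e^t\psi_1+\ver e^{t/\ver}\psi_2\Big].
\]
This spinor has compact support in $\{|x|<N,\ -N\le t\le0\}$. Since $\phi_*$ and $\zeta$ are harmonic,
\[
|D\phi_1|\le C\big(N^{-1}e^{t/2}+e^{t/(2\ver)}\big).
\]
On $\{|x|\le N/2,\ -2\le t\le-1\}$ we have $\phi_1=\phi_*+O(N^{-1})$. Also $\ver^{1/p}\le N^{-1}$, because $p<2$. Therefore
\begin{equation}\label{phi1}
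\|D\phi_1\|_p\le CN^{\frac{n-1}p-1},\qquad\|\phi_1\|_{L^q(t\le-1)}\ge c\,N^{\frac{n-1}q}.
\end{equation}

\smallskip
\emph{Step 3: transfer to $M$.}
Fix $o\in\Sigma$ and consider the metric $k^2g$. Use normal coordinates $x$ on $\Sigma$ centred at $o$, and let $-t$ be the distance to $\Sigma$. Trivialize the spinor bundle by means of the orthonormalized coordinate frame. As $k\to\infty$, the metric and the coefficients of $D$ and $A$ converge to the flat ones, uniformly on compact coordinate sets.

For fixed $N$, the spinor $\phi_1$ has compact support. The spinor $\Psi$ has compact support in $x$, and its derivatives are $O(e^{-t/3})$. We can therefore choose $k=k(N)$ so large that (\ref{F}) and (\ref{phi1}) hold, with new constants independent of $N$, for the operators $A$ and $D$ of $k^2g$. We also require that the collar of width $1$ is embedded and that $|R_\Sigma|\le4$. From now on we use the metric $k^2g$. Its geometry is bounded uniformly in $k$, and balls of radius $s$ in $\Sigma$ have volume at most $Cs^{n-1}$.

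Replace $m$ by $1+\beta(x/(2N))(m-1)$, extended by $1$ to the rest of $\Sigma$. This does not change $m$ on the support of $\Psi$, and
\[
c\le m\le C,\qquad|dm|\le C/\ver .
\]

\smallskip
\emph{Step 4: the exact boundary condition.}
The spinor $\Phi=m\Psi$ satisfies $(\p_t-A_m)\Phi=m^{-1}F$ and $\Phi(\cdot,0)=\psi$. Let $\Pi_*$ be the spectral projection of $A_m$ for $[-\frac14,\infty)$. Then $\|e^{-tA_m}\Pi_*\|\le e^{t/4}$, while $\Phi$ and $\p_t\Phi$ decay like $e^{-t/3}$. Hence
\begin{align*}
\Pi_*\psi&=-\int_0^\infty e^{-tA_m}\Pi_*(m^{-1}F)\,dt,\\
\Pi_*A_m\psi&=-\Pi_*\big(m^{-1}F(\cdot,0)\big)-\int_0^\infty e^{-tA_m}\Pi_*(m^{-1}\p_tF)\,dt .
\end{align*}
The second formula is the first one applied to $\p_t\Phi$.

Fix a smooth function $\kappa$ on $\mathbb R$ which equals $1$ on $(-\infty,-\frac14]$ and $0$ on $[-\frac18,\infty)$. The spinor $\kappa(A_m)\psi$ is smooth and lies in the negative spectral subspace of $A_m$. The error
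\[
r=\psi-\kappa(A_m)\psi=(1-\kappa)(A_m)\Pi_*\psi
\]
satisfies, by (\ref{F}),
\begin{equation}\label{r2}
\ver^{-1}\|r\|_2+\|A_mr\|_2\le CN^{\frac{n-1}2}.
\end{equation}

To pass from $L^2$ to $L^p$ we need decay in the distance $d$ from $o$. We obtain it from finite propagation speed, as in \cite{CGT}. The group $e^{iuA_m}$, $u\in\mathbb R$, propagates with speed at most $\max m^{-2}\le C$. Since $\kappa'$ has compact support, the Fourier transform $\hat\kappa$ is smooth and rapidly decreasing away from the origin. For $s\ge2N$ we can thus write $\kappa=\kappa_1+\kappa_2$, where $\hat\kappa_1$ is supported in $[-cs,cs]$ and
\[
\sup_{v\in\mathbb R}\,(1+|v|)\,|\kappa_2(v)|\le Cs^{-3}.
\]
If $c$ is small, $\kappa_1(A_m)\psi$ is supported in $\{d<s\}$. On $\{d\ge s\}$ we then have $r=-\kappa_2(A_m)\psi$, so
\[
\|r\|_{L^2(d\ge s)}+\|A_mr\|_{L^2(d\ge s)}\le Cs^{-3}\|\psi\|_2\le Cs^{-3}N^{\frac{n-1}2}.
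\]
Let $W=1+d/N$. Summing over $s=2^jN$, $j\ge1$, and using (\ref{r2}) on $\{d\le2N\}$, we find
\[
\ver^{-1}\|Wr\|_2+\|WA_mr\|_2\le CN^{\frac{n-1}2}.
\]
Now $|Ar|\le C(|A_mr|+\ver^{-1}|r|)$. Formula (\ref{lich}), applied to $Wr$, therefore gives $\|W\nabla^\Sigma r\|_2\le CN^{(n-1)/2}$. The volume bound for balls gives $\|W^{-1}\|_{2n}\le CN^{(n-1)/(2n)}$. Since $\frac1p=\frac12+\frac1{2n}$, H\"older's inequality yields
\begin{equation}\label{rp}
\ver^{-1}\|r\|_p+\|\nabla^\Sigma r\|_p\le CN^{\frac{n-1}p}.
\end{equation}

\smallskip
\emph{Step 5: conclusion.}
Extend $r$ to the collar by parallel transport along the normal geodesics, and put $\tilde r=\beta_0(t/\ver)\,r$. This spinor is supported in $\{-\ver\le t\le0\}$, where $|D\tilde r|\le C(|\nabla^\Sigma r|+\ver^{-1}|r|)$. By (\ref{rp}),
\[
\|D\tilde r\|_p\le C\ver^{1/p}N^{\frac{n-1}p}\le CN^{\frac{n-1}p-1}.
\]
The spinor $\phi=\phi_1-\tilde r$ has boundary value $\kappa(A_m)\psi$, and it coincides with $\phi_1$ for $t\le-1$. We have $\frac1p-\frac1q=\frac1n$. Proposition \ref{test} and (\ref{phi1}) now give
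\[
\Lambda(M,[g])=\Lambda(M,[k^2g])\le CN^{\frac{n-1}n-1}=CN^{-1/n}.
\]
Let $N\to\infty$.\qed

If $Y>0$, inequality (\ref{holder}) holds for all metrics of the conformal class with the same $Y$. Theorem \ref{zero} then has the following consequence.

\begin{cor}\label{fail}
Let $n\ge3$, and assume that $Y>0$ and $\ker A=0$, as is the case for the Euclidean ball. For every $\ver>0$ there is a metric conformal to $g$ for which the Dirac operator has an eigenvalue $\lambda$ under the APS condition with
\[
\lambda^2<\ver\,\mu_1(c_n).
\]
\end{cor}

\begin{rmk}\rm
The example of the ball shows that the hypothesis $P\ge0$ in Theorem \ref{main} cannot be replaced by the assumption that $\Sigma$ is conformal to a manifold of positive scalar curvature, or even to the round sphere. We do not claim that $P\ge0$ is necessary for an individual metric.

Since $\mu_1(c)$ is continuous in $c$, Corollary \ref{fail} also shows that (\ref{hmz}) fails in general under the APS condition for all $c$ close to $c_n$. For $n\ge3$, the supremum of the values of $c$ for which (\ref{hmz}) holds with no hypothesis on $\Sigma$ thus lies in $[\frac{4n}{n-1},c_n)$. We have not determined it.
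\end{rmk}

\end{document}
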